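\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\scal}{\mathrm{Sc}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\spn}{\mathbb{S}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Self-dual forms and scalar curvature on punctured spin four-manifolds}
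\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Zhang proved that removing a finite graph from a closed spin four-manifold of non-zero signature leaves a manifold with no complete metric of uniformly positive scalar curvature. We give a short proof that uses no Ricci flow, Floer homology, surgery or Dirac boundary value problem. For every metric on the closed manifold, the Borsuk--Ulam theorem provides a harmonic two-form obeying a scalar curvature inequality. Stretching the metric along a $\mu$-bubble makes this inequality incompatible with Stokes' theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of Lichnerowicz \cite{lich}, a closed spin four-manifold with non-zero signature has no metric of positive scalar curvature (psc). Gromov and Lawson \cite{gl} extended the Dirac operator method to complete manifolds. There, however, the index can depend on the geometry at infinity, so it is not clear that the signature remains an obstruction once a point has been removed.

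The basic example is the $K3$ surface. Chodosh, M\'aximo and Mukherjee \cite{cmm} ruled out complete uniformly psc metrics for some smooth structure on the punctured $K3$. The standard structure was settled by Kumar and Zhang \cite{kz} and by Chen \cite{chen}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{kz}. As there, a \emph{finite graph} is a subcomplex of the $1$-skeleton of a smooth triangulation.

\begin{theorema}[Kumar--Zhang]\label{thm:main}
Suppose that $X$ is a closed spin four-manifold with signature $\sigma(X)\neq0$, and that $S\subset X$ is a finite graph. Then no complete Riemannian metric on $X\setminus S$ has scalar curvature bounded below by a positive constant.
\end{theorema}

\begin{remark}\label{rem:general}
We use only that $S$ is closed and has an open neighbourhood $U$ for which the restriction $H^2(X;\RR)\to H^2(U;\RR)$ is zero. This is weaker than the condition $H_2(U;\QQ)=0$ used in \cite{kz}. For example, $S$ may be any closed connected null-homologous embedded surface.
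\end{remark}

For a closed Riemannian manifold $(X,g)$ and $u\in W^{1,2}(X)$, put
\[
Q_g(u)=\int_X 4|\nabla u|^2+\scal_g\,u^2 .
\]
The Lichnerowicz argument gives $Q_g(|\phi|)\le0$ for a harmonic spinor $\phi$. Our main tool says that in dimension four the test function can be taken from a harmonic two-form instead.

\begin{theorema}\label{thm:form}
Let $(X,g)$ be a closed Riemannian spin four-manifold with $\sigma(X)<0$. Then there is a smooth closed self-dual two-form $\omega\not\equiv0$ such that $|\omega|^{1/2}\in W^{1,2}(X)$ and
\[
Q_g\big(|\omega|^{1/2}\big)\le0 .
\]
\end{theorema}

The advantage of a closed two-form over a spinor is that it is exact near $S$.

\subsection{Overview of the argument}
Suppose that $X\setminus S$ has a complete uniformly psc metric. As in \cite{kz}, we surround $S$ by a $\mu$-bubble $\Sigma$ and fill in the metric arbitrarily on the side containing $S$. We then insert a cylinder $\Sigma\times[0,T]$. A direct computation shows that the negative part of $Q$ stays confined to a fixed cap $C\supset S$, uniformly in $T$.

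Now take $\omega$ from Theorem \ref{thm:form}, normalised by $\int_C|\omega|=1$. The $W^{1,2}$ norm of $|\omega|^{1/2}$ is then bounded independently of $T$. But $\omega$ is self-dual, and it is exact on the cap and the cylinder. By Stokes' theorem it has a definite size on every cross-section of the cylinder. These two facts conflict when $T$ is large.

Apart from textbook Riemannian geometry and linear elliptic theory, the proof quotes three results: the existence of $\mu$-bubbles, the index theorem on a closed spin four-manifold, and the Borsuk--Ulam theorem. The topology of $\Sigma$ plays no role.

\subsection{Relation to earlier work}
Kumar and Zhang split the index of $X$ into two Atiyah--Patodi--Singer indices along $\Sigma$. To show that the index of the cap vanishes, they use Perelman's classification of psc three-manifolds, the Bamler--Kleiner theorem on spaces of psc metrics, Gromov--Lawson surgery, and a result of Baraglia which they reprove with monopole Floer homology. We keep only their first step, the choice of $\Sigma$, and we prove it in Lemma \ref{lem:bubble}. The idea of retaining the term $-H^2$ in the stability inequality is theirs.

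Chen \cite{chen} uses Seiberg--Witten theory on manifolds with cylindrical ends. That result also applies to non-spin manifolds, but it needs a non-zero Seiberg--Witten invariant, and so does not cover $K3\#(S^2\times S^2)$, for instance. It relies on a theorem of Wang and Zhu \cite{wz} that produces product necks with pointwise positive scalar curvature. Our Proposition \ref{prop:neck} is a weaker, integral substitute for their theorem, in which the metric is explicit. Completing a square with a vector field, as we do in its proof, is a device found in \cite{wz} and already in \cite{sy}.

The proof of Theorem \ref{thm:form} invokes no result from gauge theory, but two of its ideas come from there. One is Witten's choice of a connection that gives the curvature term in the Lichnerowicz formula a good sign \cite{witten}. The other is finite-dimensional approximation followed by a theorem of Borsuk--Ulam type, due to Furuta \cite{furuta}; see also the proof of Donaldson's theorem in \cite{bf}. Here the connection is an explicit finite-rank function of the spinor, so there is no gauge fixing and no moduli space. Inequalities for $|\omega|^{1/2}$ of the same kind as Theorem \ref{thm:form} were proved by LeBrun \cite[\S3]{lebrun} when a Seiberg--Witten invariant is non-zero. Finally, our use of Stokes' theorem is Arnold's bound of helicity by energy \cite[Chapter III]{ak}.

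\subsection{Organisation}
Section \ref{sec:neck} constructs the stretched metrics. Section \ref{sec:form}, which is independent of it, proves Theorem \ref{thm:form}. Section \ref{sec:final} deduces Theorem \ref{thm:main}.

\section{\texorpdfstring{$\mu$}{mu}-bubbles and long necks}\label{sec:neck}

For a hypersurface $\Sigma$ with unit normal $\n$, we write $\sff=\nabla\n$ for the second fundamental form and $H$ for its trace. Hypersurfaces need not be connected.

\subsection{The stability inequality}
We quote the existence theorem for $\mu$-bubbles together with their first and second variation; see \cite[Proposition 2.1]{zhu} and \cite[Proposition 12, Lemmas 13 and 14]{cl}.

\begin{theorem}\label{thm:bubble}
Let $V$ be a compact connected oriented Riemannian four-manifold whose boundary components are divided into two non-empty sets $\partial_+V$ and $\partial_-V$. Let $h$ be smooth on the interior of $V$, with $h\to\pm\infty$ at $\partial_\pm V$. Then there is a compact smooth domain $\Omega\subset V\setminus\partial_-V$, containing a neighbourhood of $\partial_+V$, such that $\Sigma=\partial\Omega\setminus\partial_+V$ has $H=h$ for the outward normal $\n$, and
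\[
\int_\Sigma|\nabla f|^2\ \ge\ \int_\Sigma\big(\ric(\n,\n)+|\sff|^2+\n(h)\big)f^2
\qquad\text{for all }f\in C^\infty(\Sigma).
\]
\end{theorem}

\begin{lemma}\label{lem:bubble}
Let $(M,g)$ be a complete oriented four-manifold with $\scal_g\ge14$. Every compact set $K\subset M$ lies in the interior of a compact smooth domain $W$ whose boundary $\Sigma$ satisfies
\begin{equation}\label{eq:stable}
\int_\Sigma 2|\nabla f|^2+(\scal_\Sigma-H^2)f^2\ \ge\ 2\int_\Sigma f^2
\qquad\text{for all }f\in C^\infty(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Discard the components of $M$ that miss $K$. Smoothing half the distance to $K$ gives a smooth proper function $\rho$, bounded below, with $|\nabla\rho|\le1$. After subtracting a constant, $\rho<0$ on $K$, and $0$ and $\pi$ are regular values. On the interior of $V=\rho^{-1}[0,\pi]$ let $h=6\cot\rho$, so that
\[
\tfrac13h^2-2|\nabla h|\ \ge\ 12\cot^2\rho-12\csc^2\rho=-12 .
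\]
Apply Theorem \ref{thm:bubble} to each component of $V$ that meets both $\{\rho=0\}$ and $\{\rho=\pi\}$. Let $W$ be the union of the resulting domains, the set $\{\rho\le0\}$, and the components of $V$ that miss $\{\rho=\pi\}$. By the Gauss equation $2\ric(\n,\n)=\scal_g-\scal_\Sigma+H^2-|\sff|^2$, its boundary satisfies
\[
\int_\Sigma 2|\nabla f|^2+(\scal_\Sigma-H^2)f^2\ \ge\ \int_\Sigma\big(\scal_g+|\sff|^2+2\n(h)\big)f^2 .
\]
Since $|\sff|^2\ge H^2/3=h^2/3$, the coefficient on the right is at least $14-12=2$.
\end{proof}

\subsection{Inserting a cylinder}\label{subsec:cylinder}
Let $(X,g)$ be a closed Riemannian four-manifold. Let $W\subset X$ be a compact smooth domain on which $\scal_g>1$, and suppose that $\Sigma=\partial W$ satisfies \eqref{eq:stable}. Use the signed distance $r$ to $\Sigma$, negative inside $W$, to write
\[
g=dr^2+\gamma_r\qquad\text{on a collar }N=\Sigma\times[-\delta,\delta].
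\]
Let $H_r$ be the mean curvature of $\Sigma\times\{r\}$ with respect to $\partial_r$. As $r\to0$, the quantities $\gamma_r$, $\scal_{\gamma_r}$ and $H_r$ converge uniformly. So for all small $\delta$ we have $\scal_g\ge1$ on $W\cup N$, and
\begin{equation}\label{eq:slices}
\int_{(\Sigma,\gamma_r)}2|\nabla f|^2+(\scal_{\gamma_r}-H_r^2)f^2\ \ge\ \int_{(\Sigma,\gamma_r)}f^2
\qquad\text{for all }|r|\le\delta\text{ and all }f .
\end{equation}
Fix such a $\delta$. The \emph{cap} $C$ is the closure of $X\setminus(W\cup N)$.

For an integer $T\ge1$, choose a smooth surjection $\eta\colon[-2\delta,T+2\delta]\to[-\delta,\delta]$ with
\[
0\le\eta'\le1,\qquad \eta'=1\text{ near both endpoints},\qquad \eta=0\text{ on }[0,T].
\]
Identify $N$ with $\Sigma\times[-2\delta,T+2\delta]$ by a diffeomorphism of intervals that is a translation near each endpoint, and set
\[
g_T=dt^2+\gamma_{\eta(t)}\ \text{ on }N,\qquad g_T=g\ \text{ on }X\setminus N .
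\]
This is a smooth metric on $X$. It equals the product $dt^2+\gamma_0$ on $\Sigma\times[0,T]$.

\begin{prop}\label{prop:neck}
There is a constant $\Lambda$, independent of $T$, such that every $u\in W^{1,2}(X)$ with $Q_{g_T}(u)\le0$ satisfies
\[
\int_X|\nabla u|^2+u^2\ \le\ \Lambda\int_Cu^2 ,
\]
where norms and integrals are taken with respect to $g_T$.
\end{prop}

\begin{proof}
Put $p=\eta'(t)$. In the formulas below, the quantities $\scal_g$, $\scal_\gamma$, $\sff$, $H$ and $\dot H=\partial_rH_r$ belong to the original collar $dr^2+\gamma_r$ and its slices, and are evaluated at $r=\eta(t)$. The Gauss and Riccati equations give
\[
\scal_g=\scal_\gamma-2\dot H-H^2-|\sff|^2 .
\]
The slices of $g_T$ have second fundamental form $p\,\sff$, so the same formula applied to $g_T$ gives
\[
\scal_{g_T}=\scal_\gamma-2p'H-p^2\big(2\dot H+H^2+|\sff|^2\big).
\]
To cancel the term containing $p'$, let $Z=(1-p)H\,\partial_t$ on $N$, extended smoothly by zero to $X$. Then $|Z|\le\max|H_r|$, and
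\[
\dive_{g_T}Z=-p'H+p(1-p)(\dot H+H^2).
\]
Define $R=\scal_{g_T}-2\dive_{g_T}Z-|Z|^2$. Outside $N$ this is $\scal_g$. On $N$ the last three formulas give
\begin{equation}\label{eq:convex}
\begin{aligned}
R&=\scal_\gamma-H^2-2p\dot H-p^2|\sff|^2\\
&=p\,\scal_g+(1-p)(\scal_\gamma-H^2)+p(1-p)|\sff|^2 .
\end{aligned}
\end{equation}

Let $u$ be smooth and put $Y=2\nabla u-uZ$. Expanding $|Y|^2$ and integrating the cross term by parts, we find
\[
Q_{g_T}(u)=\int_X|Y|^2+Ru^2 .
\]
On a slice $\Sigma_t=\Sigma\times\{t\}$, the tangential part of $Y$ is $2\nabla^{\Sigma_t}u$, and $p\in[0,1]$ is constant. Hence \eqref{eq:convex}, the bound $\scal_g\ge1$ and \eqref{eq:slices} give
\[
\int_{\Sigma_t}\tfrac12|Y|^2+Ru^2
\ \ge\ p\int_{\Sigma_t}u^2+(1-p)\int_{\Sigma_t}\Big(2|\nabla^{\Sigma_t}u|^2+(\scal_\gamma-H^2)u^2\Big)
\ \ge\ \int_{\Sigma_t}u^2 .
\]
Also $R\ge1$ on $W\setminus N$, and $R\ge-m$ on $C$, where $m=\max_C|\scal_g|$. Adding the three regions,
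\[
Q_{g_T}(u)\ \ge\ \int_X\big(\tfrac12|Y|^2+u^2\big)-(m+1)\int_Cu^2 .
\]
By density this holds for all $u\in W^{1,2}(X)$. The proposition follows, since $|\nabla u|^2\le\frac12|Y|^2+\frac12|Z|^2u^2$, and neither $m$ nor the bound on $|Z|$ depends on $T$.
\end{proof}

\section{The Lichnerowicz formula and self-dual forms}\label{sec:form}

In this section $(X,g)$ is a fixed closed Riemannian spin four-manifold with $\sigma(X)<0$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Notation and conventions}
The facts recalled here are standard; see \cite{lm}. Let $\spn^\pm$ be the half-spinor bundles, so that anti-self-dual two-forms act trivially on $\spn^+$. By the Atiyah--Singer theorem, the Dirac operator $D\colon\Gamma(\spn^+)\to\Gamma(\spn^-)$ has complex index $-\sigma(X)/8>0$.

For $\phi\in\spn^+$, define a real two-form $q(\phi)$ by
\[
\inner{q(\phi)}{\beta}=\inner{i\beta\cdot\phi}{\phi}\qquad\text{for all real two-forms }\beta .
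\]
It is self-dual, and $q(-\phi)=q(\phi)$. As $\beta$ runs through an orthonormal basis of self-dual forms, $i\beta$ acts on $\spn^+$ by $\pm\sqrt2$ times the Pauli matrices. Therefore $|q(\phi)|=\sqrt2\,|\phi|^2$.

A smooth real one-form $a$ defines a connection $\nabla^a=\nabla+ia$, with Dirac operator $D_a\phi=D\phi+ia\cdot\phi$. For $\phi\in\Gamma(\spn^+)$, the twisted Lichnerowicz formula reads
\begin{equation}\label{eq:lich}
\|D_a\phi\|^2=\|\nabla^a\phi\|^2+\frac14\int_X\scal_g|\phi|^2+\int_X\inner{q(\phi)}{da}.
\end{equation}
The connection $\nabla^a$ is unitary and compatible with Clifford multiplication. So for every $a$ we have the pointwise bounds
\begin{equation}\label{eq:kato}
\big|\nabla|\phi|\big|\le|\nabla^a\phi|\quad\text{a.e.},\qquad
|\nabla q(\phi)|\le2\sqrt2\,|\phi|\,|\nabla^a\phi| .
\end{equation}

\subsection{Almost harmonic spinors}
We let $a$ depend on $\phi$ in such a way that the last term of \eqref{eq:lich} penalises the failure of $q(\phi)$ to be coclosed. Fix a sequence $b_1,b_2,\dots$ that is $C^1$-dense in the space of smooth real one-forms, and put
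\[
\ell_j(\phi)=\int_X\inner{q(\phi)}{db_j},\qquad
A_n(\phi)=n\sum_{j=1}^n\ell_j(\phi)\,b_j .
\]
For $a=A_n(\phi)$, the last term of \eqref{eq:lich} equals $n\sum_{j\le n}\ell_j(\phi)^2$.

\begin{lemma}\label{lem:bu}
For every $n\ge1$ there is a smooth $\phi\in\Gamma(\spn^+)$ with $\|\phi\|=1$ and $\|D_{A_n(\phi)}\phi\|\le1/n$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $E^\pm\subset\Gamma(\spn^\pm)$ be the sum of the eigenspaces of $D^2$ with eigenvalue at most $\lambda^2$. These are finite-dimensional spaces of smooth spinors. The operator $D$ maps $E^+$ to $E^-$, and it is an isomorphism between the eigenspaces for each non-zero eigenvalue. Thus
\[
\dim_\CC E^+-\dim_\CC E^-=-\sigma(X)/8>0 .
\]
Let $P$ be the $L^2$ projection onto $E^-$. Since $A_n(-\phi)=A_n(\phi)$, the continuous map $\phi\mapsto PD_{A_n(\phi)}\phi$ from the unit sphere of $E^+$ to $E^-$ is odd. The Borsuk--Ulam theorem says that an odd continuous map $S^{k-1}\to\RR^l$ with $l<k$ has a zero. Let $\phi$ be a zero of our map, and write $a=A_n(\phi)$ and $\psi=ia\cdot\phi$. Then
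\[
D\phi=-P\psi,\qquad D_a\phi=(1-P)\psi .
\]

Let $c_n$ denote constants that may depend on $n$ but not on $\lambda$. Since $\|\phi\|=1$, we have $|\ell_j(\phi)|\le\sqrt2\sup|db_j|$, and so $\|a\|_{C^1}\le c_n$. Hence $\|D\phi\|\le\|\psi\|\le c_n$. The untwisted case of \eqref{eq:lich} now gives $\|\nabla\phi\|\le c_n$, and the product rule gives $\|D\psi\|\le c_n$. Finally, $(1-P)\psi$ involves only eigenvalues of $D^2$ larger than $\lambda^2$, so
\[
\|D_a\phi\|=\|(1-P)\psi\|\le\lambda^{-1}\|D\psi\|\le c_n/\lambda .
\]
It remains to take $\lambda$ large.
\end{proof}

\subsection{Passing to the limit}
The one-forms $A_n(\phi)$ need not stay bounded as $n\to\infty$. This does no harm, because we take limits only of $|\phi|$ and $q(\phi)$.

\begin{proof}[Proof of Theorem \ref{thm:form}]
Let $\phi_n$ be given by Lemma \ref{lem:bu}, and put $a_n=A_n(\phi_n)$. By \eqref{eq:lich},
\begin{equation}\label{eq:energy}
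\|\nabla^{a_n}\phi_n\|^2+\frac14\int_X\scal_g|\phi_n|^2+n\sum_{j=1}^n\ell_j(\phi_n)^2\ \le\ \frac1{n^2}.
\end{equation}
The middle term is bounded, because $\|\phi_n\|=1$. It follows that $\|\nabla^{a_n}\phi_n\|$ is bounded, and that $\ell_j(\phi_n)\to0$ for each fixed $j$.

By \eqref{eq:kato} and the Cauchy--Schwarz inequality, $|\phi_n|$ is bounded in $W^{1,2}$ and $q(\phi_n)$ is bounded in $W^{1,1}$. By Rellich's theorem we may pass to a subsequence along which
\[
|\phi_n|\to v\ \text{ weakly in }W^{1,2}\text{ and strongly in }L^2,
\qquad q(\phi_n)\to\omega\ \text{ in }L^1 .
\]
Then $v\ge0$, $\|v\|=1$ and $|\omega|=\sqrt2\,v^2$. So $\omega$ is a non-zero self-dual form, and $|\omega|^{1/2}=2^{1/4}v\in W^{1,2}$.

For each $j$ we have $\int_X\inner{\omega}{db_j}=\lim_n\ell_j(\phi_n)=0$. By density of the $b_j$, this means that $d^*\omega=0$ as a distribution. Self-duality gives $d\omega=0$, and $\omega$ is smooth by elliptic regularity.

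Finally, \eqref{eq:kato} and \eqref{eq:energy} give $Q_g(|\phi_n|)\le4/n^2$. The Dirichlet integral is weakly lower semicontinuous, so $Q_g(v)\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to a component and choosing its orientation, we may assume that $X$ is connected and $\sigma(X)<0$. If $S$ is empty, Theorem \ref{thm:form} already rules out psc metrics, so let $S\neq\emptyset$. Let $U$ be an open regular neighbourhood of $S$. It has the homotopy type of a graph, so every closed two-form on $X$ is exact on $U$.

Suppose that $X\setminus S$ has a complete uniformly psc metric, scaled so that $\scal\ge14$. Lemma \ref{lem:bubble} with $K=X\setminus U$ gives a compact domain $W\subset X\setminus S$ whose boundary $\Sigma\subset U$ satisfies \eqref{eq:stable}. Let $g$ be any smooth metric on $X$ that agrees with the complete one near $W$. Construct $N$, $C$ and $g_T$ as in \S\ref{subsec:cylinder}, with $\delta$ small enough that $N\cup C\subset U$. From now on norms and integrals refer to $g_T$. The constants $c_1$ and $c_2$ below depend only on $(\Sigma,\gamma_0)$.

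Apply Theorem \ref{thm:form} to $(X,g_T)$ to obtain $\omega$, and put $u=|\omega|^{1/2}$. Since $u\not\equiv0$, Proposition \ref{prop:neck} shows that $\int_Cu^2>0$. After rescaling $\omega$, the same proposition gives
\begin{equation}\label{eq:upper}
\int_C|\omega|=\int_Cu^2=1,\qquad \int_X|\nabla u|^2+u^2\le\Lambda .
\end{equation}

Next we bound $\omega$ from below on each cross-section $\Sigma_t$ with $0\le t\le T$. Write $\omega=d\alpha$ on $U$. The pullback $\zeta$ of $\omega$ to $\Sigma_t\cong(\Sigma,\gamma_0)$ is exact. By Hodge theory on $(\Sigma,\gamma_0)$, it has a primitive $\beta$ with $\|\beta\|_{L^2}\le c_1\|\zeta\|_{L^2}$. As $\alpha-\beta$ is closed on $\Sigma_t$ and $\zeta$ is exact, $\int_{\Sigma_t}(\alpha-\beta)\wedge\zeta=0$. The domain $C_t=C\cup(\Sigma\times[t,T+2\delta])$ lies in $U$ and has boundary $\Sigma_t$. The Cauchy--Schwarz inequality, self-duality and Stokes' theorem therefore give
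\begin{equation}\label{eq:lower}
\frac1{\vol(C)}\le\int_C|\omega|^2\le\int_{C_t}\omega\wedge\omega
=\int_{\Sigma_t}\alpha\wedge\zeta=\int_{\Sigma_t}\beta\wedge\zeta
\le c_1\int_{\Sigma_t}|\omega|^2 .
\end{equation}

The blocks $B_j=\Sigma\times[j-1,j]$, for $1\le j\le T$, are all isometric to $(\Sigma,\gamma_0)\times[0,1]$. By \eqref{eq:upper}, one of them satisfies $\int_{B_j}|\nabla u|^2+u^2\le\Lambda/T$. Integrate \eqref{eq:lower} over $t\in[j-1,j]$, and apply the four-dimensional Sobolev embedding $W^{1,2}\subset L^4$ on this block. We obtain
\[
\frac1{\vol(C)}\ \le\ c_1\int_{B_j}u^4
\ \le\ c_2\Big(\int_{B_j}|\nabla u|^2+u^2\Big)^2
\ \le\ \frac{c_2\Lambda^2}{T^2}.
\]
Since $\vol(C)$, $c_2$ and $\Lambda$ do not depend on $T$, this fails for large $T$.
\end{proof}

\end{document}
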